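\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\step}{\rightsquigarrow}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\Sup}{\mathit{Sup}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\eoe}{\par\noindent{\it End of example}}

\begin{document}

\title{Chain Programs for Proving\\ One-Rule Confluence Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confluence is undecidable for finite term rewriting systems, yet it is
decidable for a single string rewriting rule. The RTA list of open problems
asks, under Problem~21, what happens for a single rule over symbols of higher
arity. We show that confluence of one rule is $\Pi^0_2$-complete over every
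finite signature having a symbol of arity at least two. If the signature also
has a constant, this holds already for rules in which each variable occurs
exactly once on each side. For such rules, ground confluence is
$\Pi^0_2$-complete as well, and local confluence is $\Sigma^0_1$-complete.

Packing many rules into one normally destroys confluence, because the term
keeps a trace of every choice made. We write the
computation in the ``chain'' form of logic programs, in which terms are
inspected only by unit clauses. To even out the traces, our rule applies all the unit clauses at once
and hides their results in stacks, so that no step ever disables another.
\end{abstract}

\section{Introduction}

Confluence is the property of a rewriting system guaranteeing that any two
ways of evaluating a term can be brought together again. It is decidable for
finite terminating systems (Knuth and Bendix 1970) and $\Pi^0_2$-complete for
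finite systems in general (Endrullis, Geuvers and Zantema 2009). Our purpose
is to determine how hard this property is when there is only \emph{one} rule.

The known results on single rules point in opposite directions. On the one
hand, Kurth (1990) and Wrathall (1992) proved that confluence of one string
rewriting rule is decidable. Such a rule is a term rewriting rule over unary,
or ``monadic,'' symbols. On the other hand, Dauchet (1992) simulated Turing
machines by one term rewriting rule. His rule, however, is left linear and has
no overlaps, so that it is confluent whatever the machine does. The remaining
question is recorded in the RTA list of open problems (Dershowitz, Jouannaud
and Klop 1991), in the remark attached to Problem~21: ``What about confluence
of one non-monadic rule?'' We know of no published answer, even for rules that
may copy, erase, and compare subterms.

Two obstacles stand in the way of an undecidability proof. First, a single
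rule can choose only \emph{where} it is applied. Different choices alter
different parts of the term, and these alterations may remain after the
simulated computations have come together. Second, confluence is a statement
about \emph{all} terms. Most of them encode no configuration of the simulated
machine, and one bad term among them makes the rule nonconfluent regardless of
the machine.

We state our way around both obstacles in terms taken from the work of
Rosenblueth (2002) on
deterministic metainterpreters. He converts logic programs into \emph{chain}
form, where every clause is either a unit clause or has the form
\[
p(X_0,X_n) \leftarrow q_1(X_0,X_1),\ q_2(X_1,X_2),\ \ldots,\ q_n(X_{n-1},X_n)
\]
Values that must be passed on, but not inspected, are hidden in a stack. The
program then becomes an expression built from relational union and
composition, and an interpreter has to look at terms only in the unit clauses.

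We will regard the single rule as such an interpreter. It applies every unit
clause of a chain program simultaneously, each one to a different place in a
list. In each of these places, it pushes the values to be passed on onto a
stack, and leaves behind a fixed ground tuple that all competing clauses
accept. As a result, \emph{a choice not taken can always be taken later}, and
taking it evens out the traces of the first choice.

The rule that we obtain is \emph{balanced}: each of its variables occurs
exactly once on each side. String rewriting rules are balanced too. Hence the
jump from decidability to $\Pi^0_2$-completeness needs no copying, erasing, or
equality tests.

In Sect.~\ref{sec:rule} we derive the rule and relate its confluence to a
property of the chain program. In Sect.~\ref{sec:counter} we convert counter
machines into chain programs of the required kind. Section~\ref{sec:sig}
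carries the construction over to an arbitrary signature and classifies all
finite signatures (Theorem~\ref{thm:main}). Section~\ref{sec:other} treats
ground confluence and local confluence.

We assume familiarity with term rewriting (Baader and Nipkow 1998). As usual,
the left side of a rule is not a variable and contains all variables of the
right side. Two terms are \emph{joinable} if they have a common reduct. We
will use three general theorems.
\begin{enumerate}
\item \emph{Critical pairs} (Huet 1980). A system is locally confluent iff all
its critical pairs are joinable.
\item \emph{Modularity} (Toyama 1987). The union of two confluent systems over
disjoint signatures is confluent.
\item \emph{Persistence} (Aoto and Toyama 1997). Suppose that sorts are
assigned to symbols and variables so that the two sides of each rule are well
sorted and have the same sort. Then the system is confluent iff it is
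confluent on the well-sorted terms.
\end{enumerate}

\section{A One-Rule Metainterpreter for Cyclic Chain Programs}
\label{sec:rule}

In this section we single out a class of chain programs and build, for each
program in this class, a rewrite rule that executes it.

\subsection{Cyclic chain programs as transition relations}

A \emph{cyclic chain program} consists of the clause
\[
p(X_0,X_{n+1}) \leftarrow q_1(X_0,X_1),\ \ldots,\ q_n(X_{n-1},X_n),\
p(X_n,X_{n+1})
\]
and finitely many unit clauses $q_k(t,t')\leftarrow$. The \emph{input} $t$ and
the \emph{output} $t'$ are tuples of terms, of a width $w$ common to all
clauses. We often write such a clause as $t\mapsto t'$. We require that:
\begin{enumerate}
\item each variable of a unit clause occurs exactly once in its input and
exactly once in its output;
\item each $q_k$ has a \emph{total} clause, i.e.\ one whose input is a tuple
of variables; and
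\item for each $k$, the clauses for $q_k$ have a common ground instance
$q_k(d_k,d_k')\leftarrow$.
\end{enumerate}
We fix these instances and call $d_k$ the \emph{neutral tuple} of $q_k$.

Such a program never succeeds; what matters is the value handed from one
subgoal to the next. A \emph{state} is a pair $(k,u)$, where $k$ is a
\emph{stage}, taken modulo $n$, and $u$ is a $w$-tuple of terms. These terms
may contain variables, which are never instantiated. For each unit clause
$q_k(t,t')\leftarrow$ and each substitution $\sigma$ there is a step
\[
(k,t\sigma) \step (k+1,t'\sigma)
\]
By conditions 1 and~3, every clause for $q_k$ applies to $(k,d_k)$, and all of
them yield the same state $(k+1,d_k')$.

A \emph{computation} is a finite sequence of consecutive steps. Two
computations from the same state \emph{meet} if they can be prolonged to
computations of equal length ending in the same state. A program is
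\emph{lockstep confluent} if any two computations from the same state meet. It
is \emph{locally} lockstep confluent if this holds for computations of
length one.

\subsection{A rewrite rule as a chain-program evaluator}

Let $P$ be a cyclic chain program with unit clauses
\[
q_{k(i)}(t_i,t_i')\leftarrow \hspace{1cm} i=1,\ldots,m
\]
renamed so as to share no variables. To the function symbols of $P$ we add a
list constructor $[\,\cdot\,|\,\cdot\,]$ with empty list $[\,]$, a
right-associative stack constructor ``$:$'' with empty stack $\varepsilon$, a
blank constant $\Box$, and symbols $c_1,\ldots,c_n$ of arity $w+1$. A term
$c_k(u;y)$ is a \emph{cell}, holding the state $(k,u)$ and the stack $y$.

A first attempt would be a rule rewriting a list of cells holding
$t_1,\ldots,t_m$ to a list of cells holding $t_1',\ldots,t_m'$. By placing
this rule at different offsets in a longer list, we could apply different
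clauses to one cell of interest. However, each application also changes the
neighbouring cells, and may disable the application at another offset. The two
choices could then be told apart forever.

We therefore do not leave $t_i'$ in the cell. We push it onto the stack of the
cell, surrounded by fresh neighbours, and leave the neutral tuple in its
place.

To keep the neighbours needed by different clauses apart, let
$\pi_i=2^{i-1}$ and $N=\pi_m$. The differences $\pi_j-\pi_i$, for $i\neq j$,
are nonzero and pairwise distinct. The \emph{frame} $E(k,u)$ of a state is the
list of length $2N-1$ having
\[
\begin{array}{ll}
c_k(u;\varepsilon) & \text{at position $N$, called the \emph{centre},}\\[2pt]
c_{k(j)}(d_{k(j)};\varepsilon) & \text{at position $N+\pi_j-\pi_i$, for all
$i\neq j$, and}\\[2pt]
\Box & \text{at all other positions.}
\end{array}
\]
Our rule, which we call $R_P$, is
\begin{equation}
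[A_1,\ldots,A_N\,|\,Z] \;\longrightarrow\; [B_1,\ldots,B_N\,|\,Z]
\label{rule}
\end{equation}
where, for $i=1,\ldots,m$,
\begin{align*}
A_{\pi_i} &= c_{k(i)}(t_i;\ Y_i)\\
B_{\pi_i} &= c_{k(i)}\big(d_{k(i)};\ E(k(i)+1,t_i'):Y_i\big)
\end{align*}
and $A_j=B_j$ is a variable at every other position $j$. These variables, the
$Y_i$'s, and $Z$ are all fresh and distinct. By condition~1, $R_P$ is
balanced.

\begin{example}
Let $n=1$, and let $q_1$ have the two clauses
$\langle A,B\rangle\mapsto\langle A,B\rangle$ and
$\langle C,D\rangle\mapsto\langle D,C\rangle$, with neutral tuple
$\langle 0,0\rangle$. Omitting the stage, we have
\[
E(a,b)=[c(0,0;\varepsilon),\ c(a,b;\varepsilon),\ c(0,0;\varepsilon)]
\]
and the rule is
\begin{align*}
&[c(A,B;Y_1),\ c(C,D;Y_2)\,|\,Z] \;\longrightarrow\\
&\hspace{2cm}[c(0,0;E(A,B):Y_1),\ c(0,0;E(D,C):Y_2)\,|\,Z]
\end{align*}
There are two redexes in $E(a,b)$. The right one applies the first clause to
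the centre, and the left one applies the second clause. Rewriting first on the
right and then on the left gives
\[
[c(0,0;E(0,0):\varepsilon),\ c(0,0;E(0,0):\underline{E(a,b)}:\varepsilon),\
c(0,0;E(0,0):\varepsilon)]
\]
The opposite order gives the same term with $E(b,a)$ in place of the
underlined frame. Thus the only trace of the choice is the state that it
produced.
\eoe
\end{example}

Let us assign the sorts \emph{data}, \emph{item}, \emph{list}, and
\emph{stack}. The symbols of $P$ build data from data. Each $c_k$ builds an
item from $w$ data and a stack, and $\Box$ is an item. Lists consist of items,
and stacks consist of lists, which we call their \emph{entries}. Both sides of
(\ref{rule}) are well-sorted lists.

A step of a well-sorted list is either a \emph{top step}, rewriting the list
itself or one of its tails, or a step inside an entry of the stack of one of
its cells. Neither kind changes the length of the list. A \emph{window} is a
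stretch of $N$ consecutive positions. It is \emph{enabled} if, for every $i$,
its $\pi_i$-th item is a cell of stage $k(i)$ holding an instance of $t_i$. A
top step \emph{fires} an enabled window. In doing so it \emph{uses} $m$ cells:
in each of them it pushes the frame of a successor of the state held, and
leaves the neutral tuple. Entries are never removed or copied, and each
evolves independently of the rest of the list.

In a frame, let $W_i$ be the window starting at position $N-\pi_i+1$. Its
$\pi_i$-th item is the centre, and its $\pi_j$-th item, for $j\neq i$, is a
cell holding $(k(j),d_{k(j)})$. Hence $W_i$ is enabled in $E(\xi)$ whenever
clause $i$ applies to the state $\xi$.

\begin{lemma}[Windows stay enabled]
\label{lem:enabled}
Let $V$ be a reduct of a well-sorted list $L$. Every sequence of windows that
can be fired from $L$ can also be fired from $V$.
\end{lemma}

\begin{proof}
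Each cell of $V$ holds either the same tuple as the corresponding cell of $L$,
or its neutral tuple. The neutral tuple matches the input of every clause of
its stage. So a window enabled in $L$ is enabled in $V$. After firing it in
both lists, the cells are again related in this way, and the lemma follows by
induction on the sequence.
\end{proof}

\begin{lemma}
\label{lem:frames}
If $\xi\step^j\zeta$ and $\eta\step^j\zeta$, then $E(\xi)$ and $E(\eta)$ are
joinable.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The states $\xi$ and
$\eta$ have the same stage. Let the first steps be $\xi\step\xi_1$, by
clause~$i$, and $\eta\step\eta_1$, by clause~$i'$. In $E(\xi)$ we fire $W_i$
and then $W_{i'}$. In $E(\eta)$ we fire $W_{i'}$ and then $W_i$. The second
firing is possible in both cases because by then all cells hold neutral
tuples.

Each cell has now been used equally often on both sides. Every use, except the
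first use of the centre, found a neutral tuple $d_k$ and so pushed
$E(k+1,d_k')$, whichever clause was applied. Hence the two lists differ only
in the bottom entry of the centre, which is $E(\xi_1)$ in one list and
$E(\eta_1)$ in the other. These are joinable by the induction hypothesis.
\end{proof}

Observe the role of condition~3. If two clauses gave different results on the
neutral tuple, then removing one difference between the lists would create
another.

\begin{theorem}
\label{thm:rule}
Let $P$ be a cyclic chain program.
\begin{enumerate}
\item[(a)] If $P$ is lockstep confluent, then $R_P$ is confluent.
\item[(b)] If $P$ is locally lockstep confluent, then $R_P$ is locally
confluent.
\item[(c)] If two computations from $\xi$, of lengths $\mu$ and $\nu$, do not
meet, then $E(\xi)$ rewrites in $\mu$ and in $\nu$ steps to two terms that are
not joinable.
\end{enumerate}
\end{theorem}

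\begin{proof}
(a) By persistence we need only consider well-sorted terms. Data are
irreducible, and items and stacks are rewritten only inside entries, so it
suffices to consider lists.

Call two states \emph{cousins} if they end two computations of equal length
from the same state. Every state is its own cousin, and successors of cousins
are cousins. Call lists $L$ and $L'$ \emph{related} if $L=L'$, or if
$L=E(\xi)$ and $L'=E(\eta)$ for cousins $\xi$ and $\eta$. We prove:
\begin{quote}
If $L$ and $L'$ are related, $L\to^\mu V$, and $L'\to^\nu V'$, then $V$ and
$V'$ are joinable.
\end{quote}
We use induction on $\mu+\nu$ and, for equal values of this sum, on the size
of~$L$. If $\mu+\nu=0$, then either $V=V'$, or the claim follows from lockstep
confluence and Lemma~\ref{lem:frames}. So let $\mu+\nu>0$.

First, we prolong both reductions by top steps until every window has been
fired equally often on both sides. If $L=L'$, then by Lemma~\ref{lem:enabled}
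we can fire on each side the sequence of windows fired on the other. If
$L\neq L'$, let $i$ be a total clause of the common stage of $\xi$ and $\eta$.
The window $W_i$ is enabled in both frames, hence in $V$ and $V'$, and we fire
it on both sides. All cells now hold neutral tuples, so the two sides have the
same enabled windows. By Lemma~\ref{lem:enabled} these include every window
fired so far on either side, and we can make up the missing firings.

Each cell has now been used equally often on both sides, and if $L\neq L'$ the
centre has been used. Hence the two lists are equal except for their stack
entries, which correspond one to one. It remains to join each pair of
corresponding entries. Note that the added steps did not rewrite inside any
entry.

Suppose that the two entries were present from the start. Frames have no
entries, so $L=L'$. The two entries are reducts of the same proper subterm of
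$L$, by at most $\mu+\nu$ steps in all, and the induction hypothesis applies.

Otherwise, the two entries are reducts of frames pushed by the $j$-th use of
the same cell, for some $j$. Just before this use, the cell held on the two
sides either equal states or the cousins $\xi$ and $\eta$. So the two frames
are related. Moreover, at least one of the original $\mu+\nu$ steps is a top
step. Indeed, if $L=L'$, nothing would have been pushed otherwise; and if
$L\neq L'$, the first step from a frame is always a top step. Hence fewer than
$\mu+\nu$ steps took place inside the two entries, and the induction
hypothesis applies again.

(b) In the left side of (\ref{rule}), the list constructor occurs only along
the outer list. A critical pair therefore results from firing two windows of
one well-sorted list. We fire the other window on each side, by
Lemma~\ref{lem:enabled}. Corresponding entries are then either equal, or the
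frames of two successors of one state. The latter are joinable by the
hypothesis and Lemma~\ref{lem:frames}. Hence $R_P$ is locally confluent.

(c) We define the \emph{frontier} of a reduct $V$ of a frame. If the centre of
$V$ has an empty stack and holds $\eta$, the frontier is $(0,\eta)$. Otherwise
the bottom entry of this stack is itself a reduct of a frame, with some
frontier $(j,\eta)$, and the frontier of $V$ is $(j+1,\eta)$.

A rewrite step changes the frontier $(j,\eta)$ only if it uses the centre cell
at which this definition stops. The new frontier is then $(j+1,\eta')$, with
$\eta\step\eta'$. Conversely, a computation $\xi\step^j\eta$ yields a
reduction of length $j$ from $E(\xi)$ to a term with frontier $(j,\eta)$: at
each depth we fire the window $W_i$ of the clause applied. Take these
reductions for the two given computations. If their results had a common
reduct, its frontier would show that the computations meet.
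\end{proof}

\section{Conversion of Counter Machines into Chain Form}
\label{sec:counter}

Having a one-rule metainterpreter, we now need object programs whose lockstep
confluence is hard to decide. We obtain them from counter machines. Since
states range over all tuples of terms, we first let counters hold arbitrary
terms.

\subsection{Counter machines on arbitrary terms}

We consider terms built from variables, constants $0$ and $1$, and a unary
symbol $s$. Each such term is uniquely $s^j(x)$, where $x$ does not begin with
$s$. We call $j$ its \emph{height} and $x$ its \emph{base}.

A \emph{counter machine} has finitely many locations, counters, and
transitions $(a,\mathit{op},b)$, where $a$ and $b$ are distinct locations. A
\emph{configuration} consists of a location and a term for each counter. The
operation $\inc_i$ replaces the term $x$ in counter $i$ by $s(x)$. The
operation $\dec_i$ requires this term to be some $s(x)$ and replaces it by
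$x$. The operation $\zero_J$ requires every counter in the set $J$, which may
be empty, to hold $0$, and changes no counter. The machine is \emph{confluent}
if its step relation is confluent on all configurations.

A machine $M$ is \emph{deterministic} if each location has at most one
outgoing transition, or else exactly two, with operations $\dec_i$ and
$\zero_{\{i\}}$ for one $i$. Every configuration then has at most one
successor. We take such a machine to have counters $1,2,\ldots$, an initial
location $a_0$, and a final location $a_f$ without outgoing transitions. It
\emph{accepts} $j$ if it leads from $(a_0;s^j(0),0,\ldots,0)$ to
$(a_f;0,\ldots,0)$. A register machine (Minsky 1967) is put in this form by
clearing its registers before it halts and subdividing its loops. Hence it is
$\Sigma^0_1$-complete whether $M$ accepts $0$, and $\Pi^0_2$-complete whether
$M$ accepts every number (Rogers 1967).

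From a deterministic $M$ we build a machine $K_M$, following an idea of
Endrullis et al.\ (2009). We add a counter $0$, locations $g,g_1,g_2,e,e'$,
and the transitions
\[
\begin{array}{lll}
(g,\dec_1,g_1) & (g_1,\inc_0,g) & (g,\zero_{J_1},a_0)\\
(g,\dec_0,g_2) & (g_2,\inc_1,g) & (g,\zero_{J_0},e)\\
(e,\dec_0,e') & (e',\zero_\emptyset,e) & (e,\zero_{\{0\}},a_f)
\end{array}
\]
where $J_i$ is the set of all counters other than $i$. At $g$, the machine
shuttles symbols between counters $0$ and $1$. It can take both exits only if
it can see that both bases are $0$.

\begin{lemma}
\label{lem:shuttle}
If $M$ accepts every number, then $K_M$ is confluent. Otherwise, some ground
configuration of $K_M$ has two descendants that are not joinable.
\end{lemma}

\begin{proof}
Outside $g$, every configuration has at most one successor, and only $g_1$ and
$g_2$ lead back to $g$. It therefore suffices to consider the descendants of a
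configuration at $g$. Let $j$ be the sum of the heights of its counters $0$
and $1$.

The descendants at $g$ are obtained by redistributing this sum between the two
counters. All descendants at $g$, $g_1$, and $g_2$ are reachable from one
another. At most one of them can exit to $a_0$, namely that in which
counter~$0$ has height zero. Similarly, at most one can exit to $e$. Each exit
is followed by a deterministic run. So the descendants are pairwise joinable
unless both exits are possible.

If both are possible, then counters $0$ and $1$ have base $0$, and all other
counters hold $0$. The exit to $a_0$ starts $M$ on input $j$. The exit to $e$
leads to $(a_f;0,\ldots,0)$, without visiting any other location of $M$. The
two runs, and hence all descendants, are joinable iff $M$ accepts $j$.
Finally, this case arises from a ground configuration for every $j$.
\end{proof}

\subsection{Transformation}

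Let $K$ be a counter machine. We intend to define each $q_k$ by one clause of
interest together with the identity clause, so that a computation can always
wait. By condition~3, the clause of interest must then have a ground
\emph{fixed point}.

The obvious clause for an increment,
$\langle a,X\rangle\mapsto\langle b,s(X)\rangle$, has none, for two reasons:
$a$ differs from $b$, and $X$ differs from $s(X)$. We remove the first
difference by encoding locations as unit vectors and moving the $1$ by an
exchange. We remove the second by keeping spare symbols $s$ in an auxiliary
stack, and moving them by exchanges as well.

Our tuples have the following fields: a \emph{control} field for each location
and for each transition of $K$, a field for each counter, a \emph{reserve}
$\Res$, and a \emph{supply} $\Sup$.

\begin{example}
Let $\delta=(a,\inc_1,b)$ be the only transition. With the fields in the order
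$a$, $\delta$, $b$, counter~$1$, $\Res$, $\Sup$, we use the two clauses
\begin{align*}
\langle 1,W,0,\ X,s(Y),S\rangle &\mapsto \langle W,1,0,\ Y,s(X),S\rangle\\
\langle 0,1,W,\ X,Y,S\rangle &\mapsto \langle 0,W,1,\ Y,X,S\rangle
\end{align*}
Their composition takes $\langle 1,0,0,x,s(y),v\rangle$ to
$\langle 0,0,1,s(x),y,v\rangle$. Each of them has a fixed point, obtained by
replacing all variables by $1$.
\eoe
\end{example}

In general, each transition $\delta=(a,\mathit{op},b)$ gives two \emph{half
clauses}. The first maps the control fields $(a,\delta)$ from $(1,W)$ to
$(W,1)$. The second does the same to the control fields $(\delta,b)$. In both,
all other control fields are $0$ in the input and in the output. On the
remaining fields they act as follows, where the pairs refer to counter $i$ and
$\Res$:
\[
\begin{array}{lll}
\hline
\mathit{op} & \text{first half} & \text{second half}\\
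\hline
\inc_i & (X,s(Y))\mapsto(Y,s(X)) & (X,Y)\mapsto(Y,X)\\
\dec_i & (s(X),Y)\mapsto(s(Y),X) & (X,Y)\mapsto(Y,X)\\
\zero_J & 0\mapsto 0 \text{ in each counter of } J & \text{no change}\\
\hline
\end{array}
\]
Here and below, a field not mentioned holds a variable of its own, which is
passed on unchanged.

Each location $a$ gives two \emph{pool clauses}. In their inputs and outputs,
control field $a$ is $1$ and all other control fields are $0$. On
$(\Res,\Sup)$, the first acts as $(X,s(Y))\mapsto(Y,s(X))$ and the second as
$(X,Y)\mapsto(Y,X)$. Applied in succession, they move one $s$ from the supply
to the reserve.

We list all half clauses and pool clauses as $C_1,\ldots,C_{n-1}$, with the
second pool clause of each location immediately after the first. For $k<n$, we
define $q_k$ by $C_k$ and the identity clause. We define $q_n$ by a single
total clause, the \emph{tick}, acting on $\Sup$ as $S\mapsto s(S)$. Replacing
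all variables of $C_k$ by $1$ makes its input and output equal. Hence we have
a cyclic chain program, which we call $P_K$.

\begin{theorem}
\label{thm:counter}
Let $K$ be a counter machine.
\begin{enumerate}
\item[(a)] If $K$ is confluent, then $P_K$ is lockstep confluent.
\item[(b)] $P_K$ is locally lockstep confluent.
\item[(c)] If a ground configuration of $K$ has two descendants that are not
joinable, then $P_K$ has two computations from a ground state that do not
meet.
\end{enumerate}
\end{theorem}

\begin{proof}
A computation \emph{idles} while it uses only identity clauses and the tick.
By idling, any computation can reach stage~$1$. A \emph{round} consists of $n$
steps starting at stage~$1$. In a round we may apply any one applicable $C_k$,
or both pool clauses of a location, and idle otherwise. Every round ends with
the tick.

Call a tuple \emph{proper} if one control field is $1$ and all others are $0$.
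Every clause takes proper tuples to proper tuples.

We first dispose of an improper tuple. No pool clause applies to it. If a half
clause applies, then the two control fields of this clause are exactly the
control fields different from $0$, both before and after the step. Different
half clauses have different sets of control fields, because the ends of a
transition are distinct. Hence the computations from an improper tuple all use
at most one and the same half clause. This clause ignores $\Sup$, and the tick
ignores all other fields. The tuple reached therefore depends only on the
number of uses of the clause and the number of ticks. Given two computations,
we let the one with fewer uses catch up, and then let the shorter one idle. So
computations from an improper tuple always meet.

A proper tuple is \emph{at rest} if its $1$ is in the field of a location.
Otherwise its $1$ is in the field of a transition $\delta$. Then the second
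half of $\delta$ applies, and no other $C_k$ does. The \emph{completion} of a
proper tuple is the tuple itself in the first case, and the result of this
second half in the second case. Its \emph{view} is the configuration of $K$
formed by the location and the counters of its completion. We make three
observations.

(i) \emph{Each step either keeps the view or changes it by one step of $K$.}
Indeed, a first half changes the view according to its transition, by the
table above. All other clauses keep the view.

(ii) \emph{Any run of $K$ starting at the view can be followed by a
computation ending at rest.} We spend one round completing the tuple, or
idling if it is already at rest. After any round the supply begins with $s$.
For each transition of the run, we then spend one round moving an $s$ to the
reserve, and one round on each half clause.

(iii) \emph{Two computations from the same proper tuple and stage meet if they
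end at rest with the same view.} We let them idle until they have equal length
and are at stage~$1$. They then contain equally many ticks. The sum of the
heights of the counters, $\Res$, and $\Sup$ grows by one at a tick and is
otherwise constant. As the counters agree, the heights of $\Res$ and $\Sup$
have the same sum in both tuples. Also, no step changes the bases of $\Res$
and $\Sup$ in the completion, except that a pool clause exchanges them. If
necessary, we apply the second pool clause in one computation, while the other
idles for a round. Now the bases agree. If the reserves still differ, the
tuple with the lower reserve has the higher supply. There we move one $s$ to
the reserve, while the other computation idles for a round. This reduces the
difference by one, and by repeating it we make the tuples equal.

For (a), take two computations from a proper tuple. By (i) and the confluence
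of $K$, their final views have a common descendant. By (ii) both computations
can reach this view at rest, and by (iii) they meet.

For (b), two different steps from one state use some $C_k$ and the identity
clause. If $C_k$ is a pool clause, we apply (iii). If $C_k$ is a half clause,
then the computation that skipped it applies it $n$ steps later, while the
other idles. The results are equal because $C_k$ commutes with the tick.

For (c), take a tuple at rest with the given configuration as its view, and
with $0$ as reserve and supply. By (ii), two computations from it lead to the
two descendants. If they met, these descendants would be joinable, by (i).
\end{proof}

\section{Extending the Construction to Arbitrary Nonmonadic Signatures}
\label{sec:sig}

The previous two sections already show that confluence of one balanced rule is
undecidable, but the signature of the rule depends on the machine. We will now
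replace each symbol by a pattern over a fixed signature. Some care is needed,
since most terms over that signature are not made of such patterns, and since
there may be no constant to build patterns from.

\begin{lemma}
\label{lem:sig}
Let $R$ be a balanced rule over a finite signature $\Sigma$, neither side of
which is a variable. Let $\Gamma$ be a signature having a symbol $h$ of arity
at least two. One can compute a rule $R^\Gamma$ over $\Gamma$ that is
confluent iff $R$ is, and locally confluent iff $R$ is. If $\Gamma$ has a
constant, then $R^\Gamma$ is balanced, and $R$ is ground confluent whenever
$R^\Gamma$ is.
\end{lemma}

\begin{proof}
We take $\Sigma$ and $\Gamma$ to be disjoint. Let $z$ be a constant of
$\Gamma$ if there is one, and a fresh variable otherwise. We write $x\cdot y$
for $h(x,y,z,\ldots,z)$, and define $T_0=z$ and $T_{j+1}=T_j\cdot z$. We give
the symbols of $\Sigma$ distinct numbers $j\geq 3$. The \emph{block} of the
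symbol $f$ with number $j$ and arity $\rho$ is
\[
T_2\cdot(T_j\cdot G_1),\qquad\text{where }
G_i=(T_1\cdot X_i)\cdot G_{i+1}\ \ (1\leq i\leq\rho),\quad G_{\rho+1}=z
\]
The $X_i$'s stand for the arguments of $f$, and the occurrences of $z$ are the
\emph{slots} of the block. We obtain $R^\Gamma$ from $R$ by replacing each
symbol by its block. If $z$ is a constant, this rule is balanced. We compare
$R$ and $R^\Gamma$ through an intermediate rule.

\emph{Tags.} Let $\Sigma^+$ be obtained from $\Sigma$ by giving each symbol
one extra argument for each slot of its block. Let $R^+$ be $R$ with $z$ in
all extra arguments, regarded as a rule over $\Sigma^+\cup\Gamma$. If we put
$z$ in all extra arguments of a $\Sigma$-term, we obtain a \emph{tagged copy},
whose reducts are exactly the tagged copies of the reducts of that term. Hence
a counterexample to confluence, or to local confluence, passes from $R$
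to~$R^+$.

Conversely, the critical pairs of $R^+$ are tagged copies of those of $R$,
since an overlap identifies the $z$'s of the two rules. So $R^+$ is locally
confluent if $R$ is.

Suppose now that $R$ is confluent. We give one sort, \emph{tag}, to the extra
arguments and to the arguments and results of the symbols of $\Gamma$, and a
second sort to everything else. Terms of sort tag are irreducible. In a
well-sorted term of the second sort, we regard each symbol together with its
tags as a single symbol. For each tag $\tau$, the symbols all of whose tags
equal $\tau$ form a copy of $\Sigma$, and these copies are disjoint. The rule
$R^+$ acts as $R$ on each copy if $z$ is a variable, and only on the copy for
$\tau=z$ if $z$ is a constant. All other symbols occur in no rule. Only
finitely many copies occur in the reducts of a given term. Hence $R^+$ is
confluent on well-sorted terms by modularity, and confluent by persistence.

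\emph{Parsing.} For a $\Gamma$-term $t$, let $\lambda(t)=1+\lambda(t_1)$ if
$t=h(t_1,t_2,\ldots)$, and $\lambda(t)=0$ otherwise. In the first case, the
\emph{slope} of $t$ is $\lambda(t_2)-\lambda(t_1)$. A \emph{block occurrence}
is a subterm obtained from a block by putting arbitrary terms for the $X_i$'s,
and terms with one common value of $\lambda$ in the slots. Its \emph{nodes}
are the occurrences of $h$ coming from the block.

The root of a block occurrence has slope $j-1\geq 2$, and its first argument
$T_2$ has slope $-1$. Consider the other nodes. A node $T_i$ has slope
$1-i\leq 0$. The node $T_j\cdot G_1$ has slope at most $3-j\leq 0$. A node
$G_i$ has slope $1$ or $-2$. A node $T_1\cdot X_i$ has a first argument of
slope $0$. So none of these is the root of a block occurrence. Moreover, the
slope of the root determines $f$. It follows that distinct block occurrences
have no node in common.

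Let $\varphi$ map terms over $\Sigma^+\cup\Gamma$ to $\Gamma$-terms, by
replacing each symbol of $\Sigma^+$ by its block, with the extra arguments in
the slots. Call $v$ \emph{clean} if the block occurrences of $\varphi(v)$ are
exactly the images of the $\Sigma^+$-symbols of $v$. Since block occurrences
are disjoint, $\varphi$ is a bijection from the clean terms onto the
$\Gamma$-terms. Subterms of clean terms are clean, and so are tagged copies.

Next, let $v$ be clean and let $v\to v'$ by $R^+$, with substitution $\sigma$.
The images of the redex and of its contractum both begin with a block, so
$\lambda$ has the value $\lambda(\varphi(z\sigma))+3$ on both. Hence $\lambda$
is unchanged throughout the surrounding context, and every $\Sigma^+$-symbol
of $v'$ gives a block occurrence. Any further block occurrence in
$\varphi(v')$ would be disjoint from these. Its nodes would therefore be
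$\Gamma$-symbols lying all in the context, or all in one term substituted by
$\sigma$. It would then be present in $\varphi(v)$ too, which is impossible.
So $v'$ is clean, and clearly $\varphi(v)\to\varphi(v')$ by $R^\Gamma$.

Conversely, the pattern of an $R^\Gamma$-redex in $\varphi(v)$ is made of
block occurrences, and so comes from $\Sigma^+$-symbols of $v$. The extra
arguments of these symbols have equal images under $\varphi$, and are
therefore equal; they equal $z$ if $z$ is a constant. So the redex is the
image of an $R^+$-redex.

Thus $R^\Gamma$ on all $\Gamma$-terms is isomorphic to $R^+$ on the clean
terms. These are closed under rewriting and include the tagged copies, which
gives both equivalences. If $z$ is a constant, then the image of the tagged
copy of a ground term is ground, which gives the last assertion.
\end{proof}

We can now classify all finite signatures.

\begin{theorem}
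\label{thm:main}
Let $\Gamma$ be a finite signature.
\begin{enumerate}
\item[(a)] If some symbol of $\Gamma$ has arity at least two, then confluence
of one rule over $\Gamma$ is $\Pi^0_2$-complete. Hardness holds for locally
confluent rules, which can be taken balanced if $\Gamma$ has a constant.
\item[(b)] Otherwise, confluence of one rule over $\Gamma$ is decidable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Confluence says that for every two finite reductions from one term there
exist two finite reductions joining their results. So it is in $\Pi^0_2$.

Given a deterministic counter machine $M$, we compute $K=K_M$, then $P=P_K$,
and then the rule $(R_P)^\Gamma$. By part~(b) of Theorems~\ref{thm:counter}
and~\ref{thm:rule}, $R_P$ is locally confluent. If $M$ accepts every number,
then $R_P$ is confluent, by Lemma~\ref{lem:shuttle} and part~(a) of these two
theorems. If not, then by Lemma~\ref{lem:shuttle} and part~(c) of these
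theorems, some ground term has two reducts that are not joinable. By
Lemma~\ref{lem:sig}, $(R_P)^\Gamma$ is locally confluent, and is confluent iff
$M$ accepts every number.

(b) This part only collects known results. If the right side of the rule has a
variable, the rule has the form $u(X)\to v(X)$ for strings $u$ and $v$ of
unary symbols. It is confluent iff the string rule $u\to v$ is, which is
decidable (Kurth 1990; Wrathall 1992). Otherwise the right side is ground, and
confluence of finite right-ground systems is decidable (Godoy, Tiwari and
Verma 2004).
\end{proof}

\section{Other Applications}
\label{sec:other}

In this section, $\Gamma$ is a finite signature having a constant and a symbol
of arity at least two.

\subsection{Ground confluence}

A system is \emph{ground confluent} if it is confluent on the terms without
variables. The counterexamples in the previous proof were ground, so that no
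new construction is needed.

\begin{theorem}
Ground confluence of one balanced rule over $\Gamma$ is $\Pi^0_2$-complete.
\end{theorem}

\begin{proof}
Membership in $\Pi^0_2$ is as before. Consider the rule built from $M$ in the
proof of Theorem~\ref{thm:main}. If $M$ accepts every number, this rule is
confluent, and hence ground confluent. If not, $R_P$ is not ground confluent,
and by Lemma~\ref{lem:sig} neither is $(R_P)^\Gamma$.
\end{proof}

\subsection{Local confluence}

The rules built from counter machines so far are always locally confluent,
because a clause skipped now can be made up for later. To make local
confluence hard, we add a clause that can be applied only before the first
tick.

\begin{theorem}
Local confluence of one balanced rule over $\Gamma$ is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
There are finitely many critical pairs, so the problem is in $\Sigma^0_1$.

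Given a deterministic machine $M$, we modify the program $P_M$ of
Sect.~\ref{sec:counter}. We add three fields $T$, $U$, and $V$, which the old
clauses pass on unchanged, except that the tick also puts an $s$ on $T$.
Immediately before the tick we insert two stages. Each has the identity clause
and a clause exchanging $U$ and $V$. The \emph{early} exchange requires the
tuple to be at rest with view $(a_0;0,\ldots,0)$, and requires $T$ to be $0$.
The \emph{late} exchange requires the tuple to be at rest with view
$(a_f;0,\ldots,0)$. These requirements are expressed by constants occurring in
both the input and the output. Replacing all variables by $1$ again gives
fixed points, so that the result $P$ is a cyclic chain program.

Two steps at an old stage meet as in Theorem~\ref{thm:counter}(b), by skipping
both exchanges. A late exchange and the identity step meet as well, since the
late exchange commutes with the tick. There remains an early exchange against
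the identity step. The two resulting tuples differ at most by the order of $U$
and~$V$.

If $M$ accepts $0$, we drive both tuples by the same clauses to the view
$(a_f;0,\ldots,0)$, using observation~(ii), and apply the late exchange to one
of them. So the two steps meet.

If $M$ does not accept $0$, take a tuple with $U=0$ and $V=1$ to which the
early exchange applies. A tick occurs before its stage recurs, so this
exchange never applies again. The late exchange never applies, by
observation~(i). So the two computations always differ in $U$, and do not
meet.

By parts (b) and (c) of Theorem~\ref{thm:rule}, and Lemma~\ref{lem:sig}, the
rule $(R_P)^\Gamma$ is locally confluent iff $M$ accepts $0$.
\end{proof}

\section{Concluding Remarks}

\subsection{Contributions}

We have answered the question on confluence recorded under Problem~21 of the
RTA list. Confluence of one rule is decidable over a finite signature exactly
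when no symbol has arity greater than one. In every other case it is as hard
as confluence of arbitrary finite systems. One binary symbol and one constant
suffice for this hardness even when the rule is linear, nonerasing, and known
to be locally confluent.

The work divides into two independent parts:
\begin{enumerate}
\item[a.] a metainterpreter consisting of one rule, whose confluence on all
terms depends only on the computations of the object program, and
\item[b.] a conversion of counter machines into chain programs whose competing
clauses have a common instance.
\end{enumerate}

\subsection{Related work}

Chain form and its reading as a relational expression come from Rosenblueth
(2002), whose use of a stack for hiding values that are merely passed on
resembles ours. That
paper is concerned with traversing search spaces, and considers neither
rewriting nor decision problems. We have used its notion of a chain-program interpreter, but none of its
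theorems.

The closest result on confluence is the $\Pi^0_2$-completeness theorem of
Endrullis et al.\ (2009), in which the number of rules is not bounded. The
shuttle of Lemma~\ref{lem:shuttle} is their device for dealing with variables,
restated for counters. Geser et al.\ (2002b) prove relative undecidability
results for confluence and its variants, also without a bound on the number of
rules.

Undecidability results for one rule begin with Dauchet (1992), and were
refined by Geser et al.\ (2002a), among others. They concern termination,
which we have not treated, and their rules copy variables. The idea of laying
many rules side by side within one long rule, and selecting among them by a
displacement, goes back to Matiyasevich (1967). With strings it needs
auxiliary rules, and it leads to the three-rule systems of Matiyasevich and
S\'enizergues (2005); see Kfoury (2026) for a recent survey. Sets with
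distinct differences, such as our positions $\pi_i$, are the classical Sidon
sets. What confluence requires in addition to these ideas is the use of
neutral tuples and stacks, which keeps every window enabled.

\subsection{Future work}

The right side of our rule is larger than its left side. A balanced rule with
a smaller right side terminates, so that its confluence is decidable. We leave
open the case of balanced rules whose sides have equal size. Every term then
has finitely many reducts, and confluence is in $\Pi^0_1$. This case includes
all balanced rules over a single binary symbol, which is why
Lemma~\ref{lem:sig} gives up linearity in the absence of a constant.

\begin{thebibliography}{99}

\bibitem{at} Aoto, T. and Toyama, Y. (1997). Persistency of confluence.
\emph{Journal of Universal Computer Science} 3(11), 1134--1147.

\bibitem{bn} Baader, F. and Nipkow, T. (1998). \emph{Term Rewriting and All
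That}. Cambridge University Press.

\bibitem{dau} Dauchet, M. (1992). Simulation of Turing machines by a regular
rewrite rule. \emph{Theoretical Computer Science} 103(2), 409--420.

\bibitem{djk} Dershowitz, N., Jouannaud, J.-P. and Klop, J.~W. (1991). Open
problems in rewriting. In \emph{Rewriting Techniques and Applications}, LNCS
488, Springer. Continued as the RTA list of open problems; Problem~21 is at
\verb|cs.tau.ac.il/~nachum/rtaloop/problems/21.html|.

\bibitem{egz} Endrullis, J., Geuvers, H. and Zantema, H. (2009). Degrees of
undecidability in rewriting. arXiv:0902.4723.

\bibitem{gmoz1} Geser, A., Middeldorp, A., Ohlebusch, E. and Zantema, H.
(2002a). Relative undecidability in term rewriting I: The termination
hierarchy. \emph{Information and Computation} 178(1), 101--131.

\bibitem{gmoz2} Geser, A., Middeldorp, A., Ohlebusch, E. and Zantema, H.
(2002b). Relative undecidability in term rewriting II: The confluence
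hierarchy. \emph{Information and Computation} 178(1), 132--148.

\bibitem{gtv} Godoy, G., Tiwari, A. and Verma, R. (2004). Characterizing
confluence by rewrite closure and right ground term rewrite systems.
\emph{Applicable Algebra in Engineering, Communication and Computing} 15(1),
13--36.

\bibitem{huet} Huet, G. (1980). Confluent reductions: Abstract properties and
applications to term rewriting systems. \emph{Journal of the ACM} 27(4),
797--821.

\bibitem{kf} Kfoury, A. (2026). String rewriting systems: Brief introduction
and sample of open problems. arXiv:2608.19397.

\bibitem{kb} Knuth, D.~E. and Bendix, P.~B. (1970). Simple word problems in
universal algebras. In \emph{Computational Problems in Abstract Algebra},
Pergamon Press, 263--297.

\bibitem{kurth} Kurth, W. (1990). \emph{Termination und Konfluenz von
Semi-Thue-Systemen mit nur einer Regel}. Dissertation, Technische
Universit\"at Clausthal.

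\bibitem{mat} Matiyasevich, Y. (1967). Simple examples of undecidable
associative calculi. \emph{Soviet Mathematics Doklady} 8, 555--557.

\bibitem{ms} Matiyasevich, Y. and S\'enizergues, G. (2005). Decision problems
for semi-Thue systems with a few rules. \emph{Theoretical Computer Science}
330(1), 145--169.

\bibitem{minsky} Minsky, M. (1967). \emph{Computation: Finite and Infinite
Machines}. Prentice-Hall.

\bibitem{rogers} Rogers, H. (1967). \emph{Theory of Recursive Functions and
Effective Computability}. McGraw-Hill.

\bibitem{ros} Rosenblueth, D.~A. (2002). Chain programs for writing
deterministic metainterpreters. \emph{Theory and Practice of Logic
Programming} 2(2). Preprint on arXiv, April 2001.

\bibitem{toy} Toyama, Y. (1987). On the Church--Rosser property for the direct
sum of term rewriting systems. \emph{Journal of the ACM} 34(1), 128--143.

\bibitem{wra} Wrathall, C. (1992). Confluence of one-rule Thue systems. In
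\emph{Word Equations and Related Topics}, LNCS 572, Springer, 237--246.

\end{thebibliography}

\end{document}
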